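\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dist}{dist}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalue Point Process at Unbounded Level]{The Eigenvalue Point Process for Symmetric Group Representations of Unbounded Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

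\begin{abstract}
Let $\sigma\in\mathfrak{S}_n$ have the Ewens distribution with parameter $\theta$. We determine the microscopic limit of the distinct eigenvalues of $\sigma$ in an arbitrary sequence of representations whose level $k$ tends to infinity. This includes every sequence of irreducible representations of superpolynomial dimension. Near an angle of finite irrationality measure there are two phases. Below the threshold $k=\theta\log n$ the limit is a new point process, a superposition of lattices indexed by all integer partitions, which depends only on $\theta$. Above the threshold it is a single lattice, and in a window of width $\sqrt{\log n}$ it is a mixture of the two. We also find the limit at rational angles, the spacing distribution, and an Erd\H{o}s--Tur\'an law for the number of distinct eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The eigenvalues of a random permutation matrix are roots of unity, and their fine structure is very different from the sine kernel statistics of the unitary group. Diaconis and Shahshahani \cite{DS} observed that they equidistribute on the circle, and Wieand \cite{Wieand} proved that the number of them in an arc has Gaussian fluctuations. Najnudel and Nikeghbali \cite{NN} showed that at the microscopic scale one sees a superposition of lattices whose densities form a Poisson--Dirichlet sequence; see also Bahier \cite{Bahier}.

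Permutation matrices are only one representation of $\mathfrak{S}_n$, and Tsou \cite{Tsou1,Tsou2} began the study of the others. Let $\rho_{n,k}$ be the permutation representation on $k$-tuples of distinct points. The main theorem of \cite{Tsou2} says that for fixed $k$, its eigenangles magnified by $n^k$ about an angle of finite irrationality measure converge to a point process $\mathfrak{E}^*_{\infty,k}$. This process is built from a Poisson--Dirichlet sequence and the prime factorizations of independent random integers. The same paper treats $k$-subsets and the Specht module $S^{(n-k,1^k)}$. All these representations have dimension polynomial in $n$. For general representations there are exact descriptions of the eigenvalues of a given permutation, due to Stembridge \cite{Stembridge} and Staroletov \cite{Staroletov}, but to our knowledge their local statistics have not been determined. We determine them here.

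Fix $\theta>0$. Throughout, $\sigma\in\mathfrak{S}_n$ is chosen with probability proportional to $\theta^{K}$, where $K$ is its number of cycles. This is the Ewens measure, and it is uniform when $\theta=1$.

\begin{definition}
The \emph{level} of the irreducible representation $S^\lambda$ is $n-\max(\lambda_1,\lambda_1')$, where $\lambda'$ is the conjugate partition. The level of a complex representation of $\mathfrak{S}_n$ is the largest level of its irreducible constituents.
\end{definition}

For $k\le n/2$ the representations on $k$-tuples and on $k$-subsets have level $k$. An irreducible representation of level $k$ has dimension at most $n^k$, so superpolynomial dimension forces $k\to\infty$.

Let $\rho_n$ be any representation of $\mathfrak{S}_n$, of level $k=k_n$. Write $\Spec\subset\RR/\ZZ$ for the set of $\phi$ such that $e^{2\pi i\phi}$ is an eigenvalue of $\rho_n(\sigma)$. Put $N=|\Spec|$, which is the degree of the minimal polynomial. For real $\alpha$ we study the point process
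\begin{equation}
\mathfrak{X}_n^\alpha=\sum_{\phi\in\RR:\ \phi \bmod 1\in\Spec}\delta_{N(\phi-\alpha)}
\end{equation}
of distinct eigenangles at their mean spacing. Passing to distinct eigenangles is natural once $k$ grows: every atom of $\mathfrak{E}^*_{\infty,k}$ has mass at least $k!$, while for $\theta=1$ its intensity is only $1/k!$ \cite{Tsou2}. We return to multiplicities in Section \ref{S:count}.

\begin{definition}\label{D:limit}
Let $W_c$, $c\in\ZZ$, be independent with $\PP\{W_c\le u\}=u^\theta$ on $[0,1]$. For each integer partition $\nu$, including the empty one, set
\begin{equation}
w_\nu=\prod_{(i,j)\in\nu}W_{j-i},\qquad Z=\sum_\nu w_\nu,\qquad p_\nu=\frac{w_\nu}{Z}.
\end{equation}
The product is over the cells of $\nu$, with $i$ the row and $j$ the column. Let $U$ and the $U_\nu$ be uniform on $[0,1]$, independent of each other and of the $W_c$. Define
\begin{equation}
\mathfrak{F}_\theta=\sum_\nu\sum_{q\in\ZZ}\delta_{(q+U_\nu)/p_\nu},\qquad \mathfrak{L}=\sum_{q\in\ZZ}\delta_{q+U}.
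\end{equation}
\end{definition}

Lemma \ref{L:weights} shows that $Z$ is finite almost surely. Thus $\mathfrak{F}_\theta$ is a stationary simple point process of intensity one. Convergence of point processes is always weak convergence for the vague topology, and $\Phi$ is the standard normal distribution function. An irrational $\alpha$ has finite irrationality measure when there are $c>0$ and $\mu\ge1$ with
\begin{equation}\label{dioph}
\|q\alpha\|\ge cq^{-\mu}\qquad\text{for all integers } q\ge1,
\end{equation}
where $\|\cdot\|$ is the distance to $\ZZ$. The following is our main result.

\begin{theorem}\label{T:main}
Suppose that the level of $\rho_n$ satisfies
\begin{equation}\label{regime}
k\to\infty,\qquad \frac{k-\theta\log n}{\sqrt{\theta\log n}}\to x\in[-\infty,\infty].
\end{equation}
If $\alpha$ is irrational with finite irrationality measure, then
\[
\Law(\mathfrak{X}_n^\alpha)\to(1-\Phi(x))\Law(\mathfrak{F}_\theta)+\Phi(x)\Law(\mathfrak{L}).
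\]
More precisely, the limit is $\mathfrak{F}_\theta$ conditionally on $K>k$ if $x<\infty$, and it is $\mathfrak{L}$ conditionally on $K\le k$ if $x>-\infty$.
\end{theorem}

\begin{remark}
Every sequence with $k\to\infty$ has a subsequence satisfying \eqref{regime}, so the theorem lists all possible limits. Nothing is assumed about the shapes of the constituents or about how fast $k$ grows. The prime factorizations that enter $\mathfrak{E}^*_{\infty,k}$ leave no trace in the limit. We make no claim about Liouville angles.
\end{remark}

\begin{remark}
The process $\mathfrak{F}_\theta$ is not Poisson. For $0<s\le1$ its number of points in $[0,s]$ has mean $s$ and variance $s-s^2\,\EE\sum_\nu p_\nu^2$.
\end{remark}

At a rational angle the lattices are not shifted.

\begin{theorem}\label{T:rational}
For rational $\alpha$, Theorem \ref{T:main} holds with $\mathfrak{F}_\theta$ and $\mathfrak{L}$ replaced by the counting measures of the sets $\bigcup_\nu p_\nu^{-1}\ZZ$ and $\ZZ$.
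\end{theorem}

The random function
\begin{equation}
\Psi(s)=\prod_\nu(1-p_\nu s)_+,\qquad s\ge0,
\end{equation}
is the probability, given the $W_c$, that $\mathfrak{F}_\theta$ has no point in an interval of length $s$. Theorem \ref{T:main} therefore gives:

\begin{corollary}[Eigenvalue gap probability]
Under the hypotheses of Theorem \ref{T:main}, the probability that $(\alpha,\alpha+s/N)$ contains no eigenangle tends to $(1-\Phi(x))\,\EE\Psi(s)+\Phi(x)(1-s)_+$.
\end{corollary}

The same function describes the histogram of all the spacings of a single matrix $\rho_n(\sigma)$. Let $\varsigma_n$ be the empirical distribution of the $N$ gaps between consecutive points of $\Spec$, each multiplied by $N$.

\begin{theorem}\label{T:spacing}
Under \eqref{regime}, $\varsigma_n$ converges in distribution to a random probability measure. With probability $\Phi(x)$ the limit is $\delta_1$. Otherwise it is distributed as the measure $\varsigma$ given by $\varsigma((s,\infty))=-\Psi'(s+)$.
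\end{theorem}

Finally we identify the scale $N$. Let $M$ be the largest least common multiple of at most $k$ cycle lengths of $\sigma$, and let $I_0,I_1$ be the modified Bessel functions.

\begin{theorem}\label{T:count}
Assume \eqref{regime} and put $\bar k=\min(k,\theta\log n)$. Then
\[
\frac{\log N-\bar k\log n+\bar k^2/(2\theta)}{\sqrt{\bar k^3/(3\theta^2)}}
\]
converges in distribution to a standard normal variable. If $x<\infty$, then conditionally on $K>k$ the ratio $N/M$ converges in distribution to $Z$, and $\EE Z=I_0(2\theta)+I_1(2\theta)$.
\end{theorem}

For the regular representation, the first statement is the Erd\H{o}s--Tur\'an law for the order of $\sigma$ \cite{ET,BT}. We use that law in the proof when $k$ is near or above $\theta\log n$.

Here is the reason partitions appear. Up to a shift by $1/2$, Staroletov's theorem writes $\Spec$ as a union of lattices, one for each set of at most $k$ cycles, with density equal to the least common multiple of their lengths. We show that for the densest lattices this multiple factors over the chosen cycles, provided each length is first divided by the part it shares with the others. Near the $k$th longest cycle the logarithms of the lengths form a Poisson process. The division displaces its points independently, so the process is again Poisson. The densest lattice takes the $k$ largest reduced lengths. Its competitors exchange a few of them for smaller ones, and such exchanges are indexed by partitions through the classical particle--hole correspondence.

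The splitting of the spectrum into finitely many dense lattices and a remainder follows \cite{Tsou2}. Geometric prime exponents are used to study least common multiples both there and in \cite{BMR}. Product formulas like that for $\Psi$ are familiar from superpositions of independent spectra \cite{BR}. The Weyl differencing in \cite{Tsou2} loses exponentially in $k$, and we replace it by a bilinear estimate of Vinogradov's type whose saving grows with $k$.

Section \ref{S:cycles} collects facts about spectra and cycle lengths, and Section \ref{S:orbits} finds the limit of the lattice densities. Section \ref{S:main} proves Theorem \ref{T:main} assuming an equidistribution statement, which is established in Section \ref{S:sums}. The last three sections prove Theorems \ref{T:rational}, \ref{T:spacing} and \ref{T:count}.

\section{Spectra and cycle length statistics}\label{S:cycles}

We assume \eqref{regime} from now on and write
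\[
h=\log n,\qquad \kappa=\min(k,h),\qquad e(u)=e^{2\pi iu},\qquad \Lambda_m=(m^{-1}\ZZ)/\ZZ,\qquad [m]=\{1,\dots,m\}.
\]
Implied constants may depend on $\theta$ and $\alpha$. We abbreviate ``with probability tending to one'' to whp. A statement holds whp on an event $E$ if the probability that $E$ occurs and the statement fails tends to zero. For random quantities, $o(\cdot)$ and $O(\cdot)$ are understood in probability.

Let $L_1,\dots,L_K$ be the cycle lengths in some order. For $S\subset[K]$ put $m_S=\lcm(L_i:i\in S)$, and set
\[
\mathcal S=\{S\subset[K]:|S|\le k\},\qquad \Sigma_j=\bigcup_{|S|\le j}\Lambda_{m_S}.
\]
Thus $M=\max_{S\in\mathcal S}m_S$, and $\Sigma_j$ is the set of eigenangles of $\rho_{n,j}(\sigma)$.

\begin{proposition}[Staroletov {\cite[Thm.~1]{Staroletov}}]\label{P:star}
Let $n\ge13$, let $\sigma$ have at least three cycles, and let $\lambda_1\ge\lambda_1'$. Then the set of eigenangles of $\sigma$ on $S^\lambda$ is $\Sigma_{n-\lambda_1}$.
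\end{proposition}

The exceptional cases (iii)--(xi) of the cited theorem require $n\le10$ or $K\le2$. Its case (ii) cannot occur, since $n-\lambda_1'\ge(n-1)/2$ exceeds the number of distinct cycle lengths. Conjugating $\lambda$ shifts all eigenangles by $0$ or $1/2$, and $\Lambda_m$ is invariant under this shift when $m$ is even. Hence, for $n\ge13$ and $K\ge3$, every representation of level $k$ satisfies
\begin{equation}\label{sandwich}
\bigcup_{S\in\mathcal S,\ 2\mid m_S}\Lambda_{m_S}\ \subset\ \Spec\ \subset\ \bigcup_{S\in\mathcal S}\Lambda_{\lcm(2,m_S)}.
\end{equation}

We use the following standard facts; see \cite{ABT}, and \cite[Ch.~9]{Kingman} for (E6). Let $C_j$ be the number of $j$-cycles, and let $\beta_m=\theta(\theta+1)\cdots(\theta+m-1)/m!$, so that $\beta_m=m^{\theta-1}(1+O(1/m))/\Gamma(\theta)$.

\begin{enumerate}
\item[(E1)] Let $\QQ$ be the law under which $K$ is Poisson with mean $\sum_{j\le n}\theta/j$ and the $L_i$ are i.i.d.\ on $[n]$ with $\QQ\{L_i=j\}\propto1/j$. Conditioning $\QQ$ on $\sum L_i=n$ gives the Ewens cycle lengths in uniformly random order. Moreover $\QQ\{\sum L_i=n\}\gg1/n$.
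\item[(E2)] $\EE K=\theta h+O(1)$, and $(K-\theta h)/\sqrt{\theta h}$ is asymptotically standard normal.
\item[(E3)] If $m=o(n)$, the total variation distance between $(C_j)_{j\le m}$ and independent Poisson variables of means $\theta/j$ tends to zero.
\item[(E4)] $\EE C_j=(\theta/j)\beta_{n-j}/\beta_n$, and $\EE[C_i(C_j-\mathbf 1_{i=j})]=(\theta^2/ij)\beta_{n-i-j}/\beta_n$ for $i+j\le n$.
\item[(E5)] Reveal the cycles in order of their least elements. If $m$ points remain, the rest of the permutation is Ewens distributed on them, and the next cycle has length $l$ with probability $(\theta/m)\beta_{m-l}/\beta_m$.
\item[(E6)] Let $B_j$ be i.i.d.\ with density $\theta(1-u)^{\theta-1}$ on $[0,1]$, and put $R_j=\prod_{i\le j}(1-B_i)$ and $V_j=B_jR_{j-1}$. The ranked cycle lengths divided by $n$ converge in distribution to the ranked $V_j$. If $\Gamma$ is an independent Gamma$(\theta)$ variable, then $\{\Gamma V_j\}$ is a Poisson process of intensity $\theta u^{-1}e^{-u}du$.
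\end{enumerate}

\begin{definition}
Let $y=\exp((\log h)^2)$ and $\Delta=\exp((\log h)^4)$. Write $j=s(j)r(j)$, where all prime factors of $s(j)$ are at most $y$ and all those of $r(j)$ exceed $y$. The \emph{type} of $j\in[n]$ is the pair $(s(j),\lfloor h^2\log j\rfloor)$. A type is \emph{good} if its first entry is at most $\Delta$ and the sum of $1/j$ over all $j\in[n]$ of that type is at least $\Delta^{-2}$.
\end{definition}

\begin{lemma}\label{L:typical}
Fix an integer $t\ge1$ and put $c_0=\frac13\min(1,\theta/4)$. The following hold whp.
\begin{enumerate}
\item[(a)] $3\le K\le2\theta h$, and some $L_i$ is divisible by $t$.
\item[(b)] The integers $r(L_i)$ are pairwise coprime.
\item[(c)] Every $L_i$ has a good type.
\item[(d)] $M\ge n^{c_0\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (E2) and (E3). By (E6), whp no two cycles have total length above $n-n/h$. In the remaining range the moments in (E4) are $O(h/j)$ and $O(h/ij)$. So (b) fails with probability at most $o(1)+O(h^3\sum_{p>y}p^{-2})=o(1)$.

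For (c) it suffices to show that the sum of $1/j$ over the $j$ whose type is not good is $o(1/h)$. By Rankin's trick, the integers with $s(j)>\Delta$ contribute
\[
\ll h\,\Delta^{-1/\log y}\prod_{p\le y}\bigl(1-p^{-1+1/\log y}\bigr)^{-1}\ll h\,e^{-(\log h)^2}\log y .
\]
The other such types number $O(h^3\Delta)$, and each contributes less than $\Delta^{-2}$.

By (E3), whp at least $\theta h/3$ cycles have length in $(n^{1/2},n^{9/10}]$. By (c) these have $r(L_i)\ge n^{1/3}$. Taking as many of them as $k$ allows and using (b) gives (d).
\end{proof}

We also need the Kubilius model. Let $Y=\prod_{p\le y}p^{X_p}$, where the $X_p$ are independent and $\PP\{X_p\ge v\}=p^{-v}$.

\begin{proposition}[Kubilius, Tenenbaum \cite{Tenenbaum}]\label{P:kub}
Let $X\ge y$ and $u=\log X/\log y$. If $j$ is uniform on the integers in $[1,X]$, the total variation distance between $s(j)$ and $Y$ is $O(u^{-u}+X^{-1/2})$.
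\end{proposition}

\section{Lattice densities at growing level}\label{S:orbits}

We begin with the weights of Definition \ref{D:limit}.

\begin{lemma}\label{L:weights}
We have $\EE Z=I_0(2\theta)+I_1(2\theta)$. Almost surely the numbers $w_\nu$ are linearly independent over the rationals.
\end{lemma}

\begin{proof}
A partition is determined by the lengths of its diagonals, so the $w_\nu$ are distinct monomials in independent continuous variables. This gives the second claim.

Let $\nu$ have Frobenius coordinates $(c_1,\dots,c_r\mid c_1',\dots,c_r')$, with $r\ge1$. Its main diagonal has $r$ cells. Above it there are $c_i-c_{i+1}\ge1$ diagonals with $i$ cells for each $i<r$, and $c_r\ge0$ diagonals with $r$ cells. The same holds below it with $c'$. Since $\EE W_0^i=\theta/(\theta+i)$, summing geometric series gives
\[
\EE Z=1+\sum_{r\ge1}\frac{\theta}{\theta+r}\Big(\frac{\theta+r}{r}\prod_{i<r}\frac\theta i\Big)^2=1+\sum_{r\ge1}\frac{\theta^{2r-1}(\theta+r)}{r!^2}=I_0(2\theta)+I_1(2\theta).\qedhere
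\]
\end{proof}

Let $1=w_1>w_2>\cdots$ be the $w_\nu$ in decreasing order, and put $p_j=w_j/Z$. List $\mathcal S$ as $S^1,S^2,\dots$ in decreasing order of $m_S$, with any rule for ties. Finite sequences are padded with zeros. The goal of this section is the following.

\begin{theorem}\label{T:orbits}
Suppose $x<\infty$ and condition on $K>k$.
\begin{enumerate}
\item[(i)] The sequence $(m_{S^j}/M)_{j\ge1}$ converges in distribution to $(w_j)_{j\ge1}$ in $\ell^1$.
\item[(ii)] Fix $J$ and $t$. Whp $t$ divides $m_{S^1},\dots,m_{S^J}$ and $|S^1\cap\dots\cap S^J|\ge k-k^{1/10}$. Also $\gcd(m_{S^i},m_{S^j})=o(M)$ for $i<j\le J$.
\end{enumerate}
\end{theorem}

For the rest of the section $x<\infty$, so $k\le2\theta h$ for large $n$. Put
\[
d=\lfloor k^{1/10}\rfloor,\qquad a=k-d,\qquad b=k+d.
\]
Order the cycles as in (E5), and let $n_j$ be the number of points left after $j$ cycles, with $n_j=0$ for $j\ge K$. The first lemma is deterministic.

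\begin{lemma}\label{L:private}
Suppose $K\ge b$. Define
\[
\pi_j=\frac{L_j}{\gcd(L_j,m_{[b]\setminus\{j\}})}\quad(j\le b),\qquad \pi_j=L_j\quad(j>b),\qquad G=\frac{m_{[b]}}{\pi_1\cdots\pi_b}.
\]
Then $\pi_1,\dots,\pi_b$ are pairwise coprime, and $m_S\le G\prod_{j\in S}\pi_j$ for all $S\subset[K]$. Suppose also that $\gcd(L_i,L_j)\mid m_{[a]}$ whenever $a<i<j\le b$. Then equality holds for $[a]\subset S\subset[b]$, and $\pi_j=L_j/\gcd(L_j,m_{[a]})$ for $a<j\le b$.
\end{lemma}

\begin{proof}
Fix a prime $p$ and list the $p$-adic valuations of $L_1,\dots,L_b$ in decreasing order, with repetitions. The valuation of $G$ is the second entry of the list. The difference between the first two entries is carried by a single $\pi_j$, and $p$ divides no other $\pi_i$ with $i\le b$. Thus $m_S\mid G\prod_{j\in S}\pi_j$ for $S\subset[b]$. Adjoining an index $j>b$ multiplies $m_S$ by at most $L_j$.

Under the extra hypothesis, for each $p$ at most one $L_j$ with $a<j\le b$ has a larger valuation than $m_{[a]}$. This gives the formula for $\pi_j$, and it gives $m_S=m_{[a]}\prod_{j\in S\setminus[a]}\pi_j$ for $[a]\subset S\subset[b]$. The case $S=[b]$ shows that $m_{[a]}=G\pi_1\cdots\pi_a$.
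\end{proof}

Next we replace the first $b$ cycles by independent variables. Let $E=\{n_a\ge\exp(h^{1/3})\}$.

\begin{lemma}\label{L:coupling}
The symmetric difference of $E$ and $\{K>k\}$ has probability $o(1)$. Moreover, one can construct independent variables $B_j$ as in (E6) and copies $Y_j$ of $Y$, for $j\ge1$, with the following properties. Let $\mathcal F_j$ be generated by the $(L_i,B_i,Y_i)$ with $i\le j$. Then $(B_j,Y_j)$ is independent of $\mathcal F_{j-1}$. Whp on $E$ we have $K>b$ and, uniformly for $j\le b$,
\begin{equation}\label{coupled}
s(L_j)=Y_j,\qquad L_j=(1+o(1))nV_j,\qquad n_j=(1+o(1))nR_j.
\end{equation}
\end{lemma}

\begin{proof}
Let $j^*$ be the first $j$ with $n_j<\exp(h^{1/3})$, so that $E=\{j^*>a\}$. By (E5) and (E2), $\EE(K-j^*)\ll h^{1/3}$. On the symmetric difference we have $|K-k|\le d+K-j^*$. This has probability $o(1)$ by the central limit theorem in (E2).

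Consider one step of (E5), producing a length $L$ from $m\ge\exp(h^{1/4})$ remaining points. Let $\delta=1/\lceil h^{8/\min(\theta,1)}\rceil$. Cut $[0,1]$ into intervals of length $\delta$, and discard those within $\sqrt\delta$ of an endpoint. The discarded intervals have probability $O(h^{-4})$ under the law of $B=B_1$. On a retained interval $I$, the probability of $L=l$ is $(\theta/m)(1-l/m)^{\theta-1}(1+O(\sqrt\delta))$, and the density of $B$ is constant up to a factor $1+O(\sqrt\delta)$. Apply Proposition \ref{P:kub} at the two endpoints of $mI$ and subtract. For any set $\mathcal Y$ this gives
\[
\#\{l\in mI:s(l)\in\mathcal Y\}=\delta m\,\PP\{Y\in\mathcal Y\}+O(me^{-h^{1/5}}).
\]
Consequently
\[
\PP\{L/m\in I,\ s(L)\in\mathcal Y\}=\PP\{B\in I\}\bigl(\PP\{Y\in\mathcal Y\}+O(h^{-4})\bigr).
\]
We may therefore couple $L$ with an independent pair $(B,Y)$ so that, with probability $1-O(h^{-4})$, we have $s(L)=Y$ and the numbers $L/m$ and $B$ lie in the same retained interval. In that case $L/(mB)$ and $(m-L)/(m(1-B))$ are both $1+O(h^{-4})$.

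Use this coupling at each step with $n_{j-1}\ge\exp(h^{1/4})$, and sample $(B_j,Y_j)$ independently at all other steps. Since $b=O(h)$, whp no coupled step $j\le b$ fails, and the accumulated relative error is $O(h^{-3})$. The variables $-\log(1-B_j)$ are exponential with mean $1/\theta$, so
\begin{equation}\label{Rb}
R_b=R_a\exp(-(2+o(1))d/\theta).
\end{equation}
As $d=o(h^{1/3})$, induction shows that whp on $E$ we have $n_j\ge\exp(h^{1/4})$ for all $j\le b$. This proves \eqref{coupled}.
\end{proof}

Set $Y_*=\lcm(Y_1,\dots,Y_a)$. Put $\gamma_j=\gcd(Y_j,Y_*)$ for $j>a$, and $g_j=\gcd(Y_j,\lcm(Y_i:i\le b,\ i\ne j))$ for $j\le b$.

\begin{lemma}\label{L:gcd}
For fixed $t$, whp we have $t\mid Y_*$, $\gcd(Y_i,Y_j)\mid Y_*$ for all $a<i<j\le b$, and $g_j\le e^{\sqrt d}$ for all $j\le b$.
\end{lemma}

\begin{proof}
A power $q$ of a prime $p\le y$ fails to divide $Y_*$ with probability $(1-1/q)^a$. This gives the first claim. It also shows that the second fails with probability at most
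\[
(2d)^2\sum_{q\ge2}q^{-2}e^{-a/q}\ll d^2/a=o(1).
\]
The probability that a prime above $k^3$ divides two of $Y_1,\dots,Y_b$ is $O(1/k)$. If none does, then $g_j$ divides the part $Y_j'$ of $Y_j$ made of primes at most $k^3$. With $\varepsilon=1/(3\log k)$,
\[
\EE(Y_j')^\varepsilon\le\prod_{p\le k^3}\frac{1-p^{-1}}{1-p^{\varepsilon-1}}\le\exp\Big(O\Big(\varepsilon\sum_{p\le k^3}\frac{\log p}p\Big)\Big)\ll1.
\]
So some $Y_j'$ with $j\le b$ exceeds $e^{\sqrt d}$ with probability $O(ke^{-\varepsilon\sqrt d})=o(1)$.
\end{proof}

For $j>a$ put $\ell_j=nV_j/\gamma_j$. Let $\ell_{(1)}>\ell_{(2)}>\cdots$ be these numbers in decreasing order, and let $F=\ell_{(d)}$. The next lemma is where the arithmetic disappears.

\begin{lemma}\label{L:poisson}
We have $F=nR_a\exp(-(1+o(1))d/\theta)$. There are variables $(W_c)_{c\in\ZZ}$, distributed as in Definition \ref{D:limit} and independent of $\mathcal F_a$, such that
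\[
\ell_{(d+c+1)}/\ell_{(d+c)}\le W_c\quad\text{for all }c>-d,\qquad \ell_{(d+c+1)}/\ell_{(d+c)}=(1+o(1))W_c\quad\text{for each fixed }c.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be an independent Gamma$(\theta)$ variable, and condition on $\mathcal F_a$. By (E6), the points $\Gamma V_j/R_a$ with $j>a$ form a Poisson process of intensity $\theta u^{-1}e^{-u}du$. The $\gamma_j$ are i.i.d.\ marks independent of this process. By the displacement theorem, the points $t_i=\log(nR_a/(\Gamma\ell_{(i)}))$ form a Poisson process on $\RR$ of intensity $\theta f(t)\,dt$, where
\[
f(t)=\EE\bigl[\exp(-\gamma_{a+1}e^{-t})\mid\mathcal F_a\bigr].
\]
Hence the numbers $\tau_i=\theta\int_{-\infty}^{t_i}f$ are the successive points of a unit rate Poisson process on $(0,\infty)$, independent of $\mathcal F_a$. Define
\[
W_c=\exp(-(\tau_{d+c+1}-\tau_{d+c})/\theta)\qquad(c>-d),
\]
and sample the remaining $W_c$ independently.

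The function $f$ is increasing and $f(t)\le\exp(-e^{-t})\le1$. Since $\gamma_{a+1}\le g_{a+1}$, Lemma \ref{L:gcd} gives $f(2\sqrt d)=1-o(1)$. For $t\ge 2\sqrt d$ we have
\[
(t-2\sqrt d)f(2\sqrt d)\le\int_{-\infty}^tf\le t+O(1).
\]
As $\tau_{d+c}=(1+o(1))d$, it follows that $t_{d+c}=(1+o(1))d/\theta$ for fixed $c$. The case $c=0$ is the formula for $F$. The other claims follow from
\[
\theta f(t_i)(t_{i+1}-t_i)\le\tau_{i+1}-\tau_i\le\theta(t_{i+1}-t_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:orbits}]
By Lemma \ref{L:coupling} we may condition on $E$ instead of $K>k$. The probability of $E$ is bounded below and $E\in\mathcal F_a$, so the $W_c$ keep their law. By Lemma \ref{L:typical}(b), \eqref{coupled} and Lemma \ref{L:gcd}, whp the extra hypothesis of Lemma \ref{L:private} holds and, uniformly in $j$,
\begin{equation}\label{pij}
\pi_j=L_j/g_j\ge e^{-\sqrt d}L_j\quad(j\le b),\qquad \pi_j=L_j/\gamma_j=(1+o(1))\ell_j\quad(a<j\le b).
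\end{equation}
Also $F\to\infty$ in probability, by Lemma \ref{L:poisson} and the definition of $E$.

We first show that the cycles outside $(a,b]$ are far from the scale $F$. By \eqref{coupled}, \eqref{Rb} and Lemma \ref{L:poisson},
\begin{equation}\label{outer}
\sum_{j>b}\pi_j=n_b=o(F),\qquad \sum_{j>b}\ell_j\le nR_b=o(F).
\end{equation}
For $j\le a$ we have $R_a/V_j\le B_j^{-1}\prod_{j<i\le a}(1-B_i)$. The square root of the right side has mean $O((\theta/(\theta+\frac12))^{a-j})$. Thus $\sum_{j\le a}R_a/V_j=O(1)$, and
\begin{equation}\label{core}
\sum_{j\le a}\frac F{\pi_j}\le(1+o(1))\,e^{\sqrt d}\frac{F}{nR_a}\sum_{j\le a}\frac{R_a}{V_j}=o(1).
\end{equation}

Fix $z\ge1$. By \eqref{outer} and Lemma \ref{L:poisson}, whp the indices of $\ell_{(1)},\dots,\ell_{(d+z)}$ all lie in $(a,b]$. For a partition $\nu$ contained in the $z\times z$ square, let $S_\nu$ consist of $[a]$ together with the indices of
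\[
\ell_{(d+\nu_i-i+1)},\qquad 1\le i\le d.
\]
Let $A_z$ be the set of indices of $\ell_{(d-z+1)},\dots,\ell_{(d+z)}$. The sets $S_\nu$ are exactly the $k$-element sets that agree with $S_\varnothing$ outside $A_z$. By Lemma \ref{L:private}, \eqref{pij} and Lemma \ref{L:poisson},
\begin{equation}\label{ratio}
\frac{m_{S_\nu}}{m_{S_\varnothing}}=(1+o(1))\prod_{i}\prod_{j=1}^{\nu_i}\frac{\ell_{(d+j-i+1)}}{\ell_{(d+j-i)}}=(1+o(1))\,w_\nu.
\end{equation}

It remains to bound the other sets. Put $\xi_j=F/\pi_j$ for $j\in S_\varnothing$, and $\xi_j=\pi_j/F$ for $j\in[K]\setminus S_\varnothing$. From \eqref{pij}--\eqref{core} and Lemma \ref{L:poisson}, whp
\begin{equation}\label{xi}
\sum_{j\notin A_z}\xi_j\le2\sum_{i\ge z}\bigl(W_{-1}\cdots W_{-i}+W_0\cdots W_i\bigr)+o(1).
\end{equation}
The series has mean $O((\theta/(\theta+1))^z)$. The same bound with $z=0$ and $A_0=\varnothing$ shows that $\sum_j\xi_j=O(1)$. For every $S\in\mathcal S$, Lemma \ref{L:private} gives
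\[
\frac{m_S}{m_{S_\varnothing}}\le F^{|S|-k}\prod_{j\in S\triangle S_\varnothing}\xi_j.
\]
If $S$ is not one of the $S_\nu$, then either $|S|<k$ or $S\triangle S_\varnothing\not\subset A_z$. So the sum of $m_S/m_{S_\varnothing}$ over all such $S$ is at most
\begin{equation}\label{rest}
\Big(\frac1F+\sum_{j\notin A_z}\xi_j\Big)\exp\Big(\sum_j\xi_j\Big).
\end{equation}
By \eqref{xi}, this tends to zero in probability when $n\to\infty$ and then $z\to\infty$.

Since $w_\nu<1$ for $\nu\ne\varnothing$, we conclude that $M=m_{S_\varnothing}$ whp. Decreasing rearrangement is a contraction on non-negative sequences in $\ell^1$, so \eqref{ratio} and \eqref{rest} prove (i).

They also show that $S^1,\dots,S^J$ are among the $S_\nu$, with a probability that tends to one when $n\to\infty$ and then $z\to\infty$. These sets contain $[a]$, and $t\mid Y_*\mid m_{[a]}$. For two distinct such sets, Lemma \ref{L:private} gives $\gcd(m_S,m_{S'})=m_{S\cap S'}$. This is $o(M)$ because $|S\cap S'|<k$, and (ii) follows.
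\end{proof}

\section{Eigenvalue process at angles of finite irrationality measure}\label{S:main}

We now prove Theorem \ref{T:main} from the following result, whose proof occupies Section \ref{S:sums}.

\begin{theorem}\label{T:equi}
Let $\alpha$ satisfy \eqref{dioph}.
\begin{enumerate}
\item[(i)] Suppose $x<\infty$, fix $J$, and condition on $K>k$. Then $(m_{S^j}\alpha)_{j\le J}$ converges in distribution to a uniform point of $(\RR/\ZZ)^J$. The convergence is joint with that of Theorem \ref{T:orbits}(i), and the two limits are independent.
\item[(ii)] Suppose $x>-\infty$ and condition on $K\le k$. Then $M\alpha$ converges in distribution to a uniform point of $\RR/\ZZ$.
\item[(iii)] Suppose $x<\infty$. For every $T>0$,
\[
\lim_{J\to\infty}\limsup_{n\to\infty}\PP\bigl\{K>k\text{ and }\dist(\alpha,\Lambda_{2m_{S^j}})\le T/M\text{ for some }j>J\bigr\}=0.
\]
\end{enumerate}
\end{theorem}

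\begin{proof}[Proof of Theorem \ref{T:main}]
By (E2), $\PP\{K\le k\}\to\Phi(x)$, so it is enough to prove the two conditional statements.

If $K\le k$, then $M$ is the order of $\sigma$, which is even whp. By \eqref{sandwich}, whp on this event
\begin{equation}\label{full}
\Spec=\Lambda_M,\qquad N=M.
\end{equation}
The points of $\mathfrak{X}^\alpha_n$ are then $q-M\alpha$ for $q\in\ZZ$, and Theorem \ref{T:equi}(ii) gives the limit $\mathfrak L$.

Now condition on $K>k$ and fix $J$. By \eqref{sandwich} and Theorem \ref{T:orbits}(ii) with $t=2$, whp
\begin{equation}\label{split}
\bigcup_{j\le J}\Lambda_{m_{S^j}}\subset\Spec\subset\bigcup_{j\le J}\Lambda_{m_{S^j}}\cup\bigcup_{j>J}\Lambda_{2m_{S^j}}.
\end{equation}
In particular $N\ge M$. Since $|\Lambda_m\cap\Lambda_{m'}|=\gcd(m,m')$, we also get
\[
\sum_{j\le J}m_{S^j}-o(M)\le N\le\sum_{j\le J}m_{S^j}+2\sum_{j>J}m_{S^j}.
\]
Letting $J\to\infty$ and using Theorem \ref{T:orbits}(i) gives $N=\sum_jm_{S^j}+o(M)$. Therefore, jointly in distribution,
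\begin{equation}\label{NM}
N/M\to Z,\qquad (m_{S^j}/N)_{j\ge1}\to(p_j)_{j\ge1}\quad\text{in }\ell^1.
\end{equation}

The $j$th lattice contributes the points $(q-m_{S^j}\alpha)N/m_{S^j}$, $q\in\ZZ$. By \eqref{NM} and Theorem \ref{T:equi}(i), the superposition of the first $J$ lattices converges to
\[
\mathfrak F^J=\sum_{j\le J}\sum_{q\in\ZZ}\delta_{(q+U_j)/p_j},
\]
where the $U_j$ are uniform and independent of each other and of the weights. This process is simple, so whp no two of the $J$ lattices share a point in a given window $[-T,T]$. By \eqref{split} and Theorem \ref{T:equi}(iii), $\mathfrak X_n^\alpha$ agrees with their superposition on $[-T,T]$, outside an event whose probability vanishes when $n\to\infty$ and then $J\to\infty$. Finally, $\mathfrak F^J$ can be coupled to agree with $\mathfrak F_\theta$ on $[-T,T]$ outside an event of probability at most $2T\,\EE\sum_{j>J}p_j$, which tends to zero. This proves the theorem.
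\end{proof}

\section{Bound for exponential sums}\label{S:sums}

In this section the cycles are in uniformly random order, as in (E1). We condition on enough information to determine every $m_S$ up to a factor $1+o(1)$, and show that the randomness left over equidistributes $m_S\alpha$.

Let $\mathcal G$ be generated by $K$ and the types of $L_1,\dots,L_K$. Let $\mathcal A\in\mathcal G$ be the event that $K\le2\theta h$ and all these types are good. Put $r_i=r(L_i)$ and
\[
\bar r_i=\frac{\exp\bigl((\lfloor h^2\log L_i\rfloor+1)/h^2\bigr)}{s(L_i)},\quad s_S=\lcm(s(L_i):i\in S),\quad \widetilde m_S=s_S\prod_{i\in S}r_i,\quad \omega_S=s_S\prod_{i\in S}\bar r_i.
\]
The quantities $\bar r_i$, $s_S$ and $\omega_S$ are $\mathcal G$-measurable, and $r_i\le\bar r_i\le e^{1/h^2}r_i$. On $\mathcal A$, uniformly for $S\in\mathcal S$,
\begin{equation}\label{sizes}
|S|\le(1+2\theta)\kappa,\qquad s_S\le\Delta^{|S|}=n^{o(\kappa)},\qquad \omega_S=(1+O(1/h))\widetilde m_S.
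\end{equation}
By Lemma \ref{L:typical}, whp $\mathcal A$ occurs and $\widetilde m_S=m_S$ for every $S$.

\begin{lemma}\label{L:bilinear}
Let $\alpha$ satisfy \eqref{dioph}, fix $\eta>0$, and put $c_1=\eta/(20\mu)$. Let $I\in\mathcal S$ be a $\mathcal G$-measurable set. Let $H$ be an integer determined by $\mathcal G$ and $(L_i)_{i\notin I}$. Let $\Theta$ be $\mathcal G$-measurable, with $|\Theta|\le1$, and suppose that $\Theta$ vanishes unless $\mathcal A$ occurs and $\prod_{i\in I}\bar r_i\ge n^{\eta\kappa}$. Then, uniformly in $I$, $H$ and $\Theta$,
\[
\Big|\EE\Big[\Theta\,\mathbf 1\{0<|H|\le n^{c_1\kappa}\}\,e\Big(\alpha H\prod_{i\in I}r_i\Big)\Big]\Big|\ll n^{1-c_1\kappa}.
\]
\end{lemma}

\begin{proof}
By (E1), at the cost of a factor $O(n)$ we may take the expectation under $\QQ$ after inserting
\[
\mathbf 1\Big\{\sum L_i=n\Big\}=\int_0^1e\Big(t\Big(\sum L_i-n\Big)\Big)dt.
\]
Fix $t$ and condition on $\mathcal G$ and $(L_i)_{i\notin I}$. We may assume that $\Theta\ne0$ and $0<|H|\le n^{c_1\kappa}$. It suffices to bound by $n^{-c_1\kappa}$ the absolute value of the conditional expectation of
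\begin{equation}\label{phase}
e\Big(\alpha H\prod_{i\in I}r_i\Big)\prod_{i\in I}e(tL_i).
\end{equation}
Under this conditional law the $r_i$, $i\in I$, are independent. Because the types are good, $r_i$ takes any given value $r$ with probability at most $\Delta^2/r$.

Each $\bar r_i$ lies in $[1,2n]$ and $\kappa\to\infty$. We can therefore split $I$ into two parts over which the products $X$ and $X'$ of the $\bar r_i$ are both at least $n^{\eta\kappa/3}$. Let $P\in[X/2,X]$ and $P'\in[X'/2,X']$ be the corresponding products of the $r_i$. A possible value of $P$ has at most $\log X/\log y$ prime factors, counted with multiplicity. The number of its ordered factorizations into the required number of factors is thus at most
\[
|I|^{\log X/\log y}=n^{o(\kappa)},
\]
since $\log X\ll\kappa h$ and $\log|I|\ll\log h=o(\log y)$. Also $\Delta^{2|I|}=n^{o(\kappa)}$. So every value of $P$ has probability at most $n^{o(\kappa)}/X$, and similarly for $P'$. By independence, the expectation of \eqref{phase} has the form
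\[
\sum_{u\le X}\sum_{v\le X'}A_uA'_v\,e(\alpha Huv),\qquad \sum|A_u|^2\le\frac{n^{o(\kappa)}}X,\qquad \sum|A'_v|^2\le\frac{n^{o(\kappa)}}{X'}.
\]

Let $Q=\lfloor n^{\eta\kappa/(6\mu)}\rfloor$, so that $|H|\le Q\le X$ and $Q^{2\mu}\le X'$. By \eqref{dioph}, as $u$ runs over $Q$ consecutive integers the points $\alpha Hu$ are $cQ^{-2\mu}$-separated modulo one. The large sieve inequality \cite[Thm.~7.7]{IK} bounds the sum over such a block by
\[
\sum_u\Big|\sum_vA'_v\,e(\alpha Huv)\Big|^2\le(X'+c^{-1}Q^{2\mu})\sum_v|A_v'|^2\le n^{o(\kappa)}.
\]
At most $2X/Q$ blocks are needed. By the Cauchy--Schwarz inequality the double sum is at most $n^{o(\kappa)}Q^{-1/2}$ in absolute value, and this is at most $n^{-c_1\kappa}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:equi}]
List $\mathcal S$ as $\hat S^1,\hat S^2,\dots$ in decreasing order of $\omega_S$, breaking ties by a fixed rule. These sets are $\mathcal G$-measurable. Suppose $x<\infty$. By \eqref{sizes} and Theorem \ref{T:orbits}(i), on $K>k$ the sequence $(\omega_{\hat S^j}/\omega_{\hat S^1})_j$ is within $o(1)$ of $(m_{S^j}/M)_j$ in $\ell^1$. Since the $w_j$ are distinct, for fixed $J$ we also have $\hat S^j=S^j$ for all $j\le J$, whp on $K>k$.

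(i) Fix a non-zero vector $(l_1,\dots,l_J)\in\ZZ^J$ and let $I=\hat S^1\cap\dots\cap\hat S^J$. Then
\[
\sum_{j\le J}l_j\widetilde m_{\hat S^j}=H\prod_{i\in I}r_i,\qquad H=\sum_{j\le J}l_js_{\hat S^j}\prod_{i\in\hat S^j\setminus I}r_i.
\]
The integer $H$ is determined by $\mathcal G$ and $(L_i)_{i\notin I}$. The following assertions hold whp on $K>k$. By Theorem \ref{T:orbits}(ii), $|\hat S^j\setminus I|\le k^{1/10}=o(\kappa)$. Hence $|H|\le n^{o(\kappa)}$, and Lemma \ref{L:typical}(d) gives
\[
\prod_{i\in I}\bar r_i\ge Mn^{-o(\kappa)}\ge n^{c_0\kappa/2}.
\]
Furthermore $H\ne0$, because $\sum_jl_jm_{S^j}/M$ converges in distribution to $\sum_jl_jw_j$, which is non-zero almost surely by Lemma \ref{L:weights}.

Let $\varphi$ be a Lipschitz function on $\ell^1$ with $|\varphi|\le1$. Apply Lemma \ref{L:bilinear} with $\eta=c_0/2$. For $\Theta$ take $\varphi((\omega_{\hat S^j}/\omega_{\hat S^1})_j)$ times the indicator of the event that $K>k$, $\mathcal A$ occurs and $\prod_I\bar r_i\ge n^{\eta\kappa}$. Since $\kappa\to\infty$, we obtain
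\[
\EE\Big[\mathbf 1\{K>k\}\,\varphi\bigl((m_{S^j}/M)_j\bigr)\,e\Big(\alpha\sum_{j\le J}l_jm_{S^j}\Big)\Big]\to0.
\]
Trigonometric polynomials are dense in the continuous functions on the torus, so this proves (i).

(ii) Fix an integer $l\ne0$. On $K\le k$ take $I=[K]$ and $H=ls_{[K]}$. Whp on this event we have $lM=H\prod_Ir_i$, $0<|H|\le n^{o(\kappa)}$ and $\prod_I\bar r_i\ge n^{c_0\kappa/2}$. Lemma \ref{L:bilinear} gives $\EE[\mathbf 1\{K\le k\}e(lM\alpha)]\to0$, as required.

(iii) The inequality $\dist(\alpha,\Lambda_{2m_S})\le T/M$ means that
\begin{equation}\label{hit}
\|2m_S\alpha\|\le2Tm_S/M.
\end{equation}
Take $\eta=c_0/(4\mu+4)$, and let $c_1$ be as in Lemma \ref{L:bilinear}. Call $S$ \emph{large} if $\prod_{i\in S}\bar r_i\ge n^{\eta\kappa}$. By \eqref{sizes}, whp every $S\in\mathcal S$ that is not large has $m_S\le n^{2\eta\kappa}$. For such a set, \eqref{hit} and \eqref{dioph} would give $M\ll_T m_S^{\mu+1}\le n^{c_0\kappa/2}$, contrary to Lemma \ref{L:typical}(d). So only large sets matter.

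Fix $0<\varepsilon<1/(6T)$. Let $\mathcal B\in\mathcal G$ be the event that $\mathcal A$ occurs, $K>k$, and
\[
\sum_{j>J}\omega_{\hat S^j}\le\varepsilon\,\omega_{\hat S^1}.
\]
By Theorem \ref{T:orbits}(i), $\limsup_n\PP(\{K>k\}\setminus\mathcal B)\to0$ as $J\to\infty$. On $\mathcal B$, let $\mathcal T$ be the family of large sets $\hat S^j$ with $j>J$. For $S\in\mathcal T$ define
\[
\delta_S=3T\omega_S/\omega_{\hat S^1}\le\tfrac12,\qquad D_S=\bigl\lfloor\min\bigl(1/(2\delta_S),\,n^{c_1\kappa/2}\bigr)\bigr\rfloor\ge1.
\]
Whp, \eqref{hit} implies $\|2\widetilde m_S\alpha\|\le\delta_S$ for all such $S$. The Fej\'er kernel gives
\[
\mathbf 1\{\|2\widetilde m_S\alpha\|\le\delta_S\}\le\frac{\pi^2}{4D_S}\sum_{|l|<D_S}\Big(1-\frac{|l|}{D_S}\Big)e(2l\widetilde m_S\alpha).
\]
Sum this over $S\in\mathcal T$ and take the expectation on $\mathcal B$. Every $S$ is one of the at most $n^{2\theta}$ subsets of $[\lfloor2\theta h\rfloor]$. The terms with $l=0$ contribute
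\[
\ll\EE\Big[\mathbf 1_{\mathcal B}\sum_{S\in\mathcal T}\bigl(\delta_S+n^{-c_1\kappa/2}\bigr)\Big]\ll T\varepsilon+n^{2\theta-c_1\kappa/2}.
\]
For each fixed $S$ and each $0<|l|<n^{c_1\kappa/2}$, apply Lemma \ref{L:bilinear} with $I=S$ and $H=2ls_S$. Here $\Theta$ is $D_S^{-1}(1-|l|/D_S)_+$ when $\mathcal B$ occurs and $S\in\mathcal T$, and it is zero otherwise. By \eqref{sizes}, $|H|\le n^{c_1\kappa}$ whenever $\Theta\ne0$. These terms contribute $O(n^{1+2\theta-c_1\kappa/2})$ in total, which is $o(1)$ since $\kappa\to\infty$. The double limit in (iii) is therefore $O(T\varepsilon)$, and $\varepsilon$ is arbitrary.
\end{proof}

\section{Eigenvalue process at rational angles}

\begin{proof}[Proof of Theorem \ref{T:rational}]
Let $\alpha$ have denominator $t$. Whp on $K\le k$ we have \eqref{full} and $t\mid M$, and then $\mathfrak X_n^\alpha$ is the counting measure of $\ZZ$.

Condition on $K>k$. The statements \eqref{split} and \eqref{NM} do not involve $\alpha$. By Theorem \ref{T:orbits}(ii), whp each of the first $J$ lattices contains $\alpha$, and so it contributes the set $(N/m_{S^j})\ZZ$. These sets converge jointly to the sets $p_j^{-1}\ZZ$, which meet only at the origin by Lemma \ref{L:weights}.

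A point of $\Lambda_{2m_S}$ other than $\alpha$ is at distance at least $1/(2tm_S)$ from $\alpha$. Thus the lattices with $j>J$ add no non-zero point to $[-T,T]$ when $m_{S^{J+1}}/N<1/(2tT)$. By \eqref{NM}, the probability of this tends to one when $n\to\infty$ and then $J\to\infty$. The same holds for the limiting sets $p_j^{-1}\ZZ$ with $j>J$, and the theorem follows.
\end{proof}

\section{Spacing distribution}

\begin{proof}[Proof of Theorem \ref{T:spacing}]
By \eqref{full}, $\varsigma_n=\delta_1$ whp on $K\le k$. Now condition on $K>k$. Let $\Psi_n(s)$ be the Lebesgue measure of the set of $\alpha\in\RR/\ZZ$ for which $(\alpha,\alpha+s/N)$ contains no eigenangle. Summing over the gaps, and using that $\varsigma_n$ has mean one, gives
\begin{equation}\label{minint}
\int\min(u,s)\,\varsigma_n(du)=1-\Psi_n(s).
\end{equation}

Hold $\sigma$ fixed and let $\alpha$ be uniform. The Fourier coefficient of the law of $(m_{S^j}\alpha)_{j\le J}$ at a vector $l\ne0$ is the indicator of $\sum_jl_jm_{S^j}=0$. By Theorem \ref{T:orbits}(i) and Lemma \ref{L:weights}, it vanishes whp for each fixed $l$. By Weyl's criterion, this law converges in probability to the uniform law, uniformly on boxes. The arc misses the first $J$ lattices exactly when the vector lies in a box with side lengths $(1-sm_{S^j}/N)_+$. The lattices with $j>J$ in \eqref{split} meet the arc for a set of $\alpha$ of measure at most $2s\sum_{j>J}m_{S^j}/N$. Letting $J\to\infty$, we find
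\[
\Psi_n(s)=\prod_j\bigl(1-sm_{S^j}/N\bigr)_++o(1).
\]
By \eqref{NM}, the finite-dimensional distributions of $\Psi_n$ converge to those of $\Psi$.

The probability measures on $[0,\infty)$ with mean at most one form a weakly compact set. On this set the left sides of \eqref{minint}, for rational $s$, are continuous functionals that separate points. Hence $\varsigma_n$ converges in distribution to the random measure $\varsigma$ with $\int\min(u,s)\,\varsigma(du)=1-\Psi(s)$. Differentiating from the right completes the proof.
\end{proof}

\begin{remark}
On $(0,Z)$ the measure $\varsigma$ has density $\Psi''$, and $\Psi''(0)=1-\sum_\nu p_\nu^2>0$. So there is no level repulsion. The remaining mass is an atom at $Z$ of size $Z^{-1}\prod_{\nu\ne\varnothing}(1-w_\nu)$. Since $Z$ is not constant, the spacing histogram remains random in the limit.
\end{remark}

\section{Number of distinct eigenvalues and multiplicities}\label{S:count}

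\begin{proof}[Proof of Theorem \ref{T:count}]
The statements about $N/M$ are \eqref{NM} and Lemma \ref{L:weights}. Together with \eqref{full} they give $\log N=\log M+O(1)$. By passing to subsequences, it suffices to prove the central limit theorem for $\log M$ in each of the following two cases.

Suppose first that $k\le\theta h-h^{3/5}$. Then $\PP(E)\to1$, and we use the notation of Section \ref{S:orbits}. By Lemma \ref{L:private}, each of $M=m_{S_\varnothing}$ and $m_{[k]}$ is $m_{[a]}$ times a product of $d$ of the numbers $\pi_j$ with $a<j\le b$. Whp $B_j\ge d^{-2}$ for all these $j$. So by \eqref{Rb} and \eqref{pij} the logarithms of these $\pi_j$ lie in an interval of length $O(d)$, and $\log M=\log m_{[k]}+O(d^2)$. Also
\[
e^{-k\sqrt d}\prod_{j\le k}L_j\le\prod_{j\le k}\pi_j\le m_{[k]}\le\prod_{j\le k}L_j.
\]
Using \eqref{coupled} and $\sum_{j\le k}\log B_j=O(k)$, we obtain
\[
\log M=kh+\sum_{i\le k}(k-i)\log(1-B_i)+O(k^{21/20}).
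\]
The sum has mean $-k^2/(2\theta)+O(k)$ and variance $(1+o(1))k^3/(3\theta^2)$. Lyapunov's central limit theorem applies.

Suppose next that $k>\theta h-h^{3/5}$. By (E2) and (E3), whp $K-k\le2h^{3/5}$ and at least $2h^{3/5}$ cycles have length at most $\exp(3h^{3/5}/\theta)$. Omitting the $(K-k)_+$ shortest cycles shows that $\log M$ is within $O(h^{6/5})$ of the logarithm of the order of $\sigma$. By the Erd\H{o}s--Tur\'an law for the Ewens measure \cite{BT}, that logarithm is asymptotically normal with mean $\theta h^2/2$ and variance $\theta h^3/3$. In this case
\[
\bar kh-\frac{\bar k^2}{2\theta}=\frac{\theta h^2}2+O(h^{6/5}),\qquad \frac{\bar k^3}{3\theta^2}=(1+o(1))\frac{\theta h^3}3,
\]
and the proof is complete.
\end{proof}

The shape of an irreducible representation does affect the multiplicities, but outside $\Sigma_{k-1}$ it does so through a single factor. The last statement holds for all $n$, $k\ge1$ and $\sigma$.

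\begin{proposition}
Let $\lambda=(n-k,\bar\lambda)$, where $\bar\lambda$ is a partition of $k$. If $\phi\notin\Sigma_{k-1}$, then the multiplicity of $\phi$ as an eigenangle of $\sigma$ on $S^\lambda$ is
\[
\dim S^{\bar\lambda}\sum_{|S|=k,\ \phi\in\Lambda_{m_S}}\frac{\prod_{i\in S}L_i}{m_S}.
\]
\end{proposition}

\begin{proof}
Induce the product of $S^{\bar\lambda}$ and the trivial representation from $\mathfrak S_k\times\mathfrak S_{n-k}$ to $\mathfrak S_n$. By Pieri's rule the result contains $S^\lambda$ once, and every other constituent has a longer first row. Those constituents occur in $\rho_{n,k-1}$, so their eigenangles lie in $\Sigma_{k-1}$. We may therefore count in the induced representation.

This is a direct sum of copies of $S^{\bar\lambda}$ indexed by the $k$-subsets of $[n]$. If a subset meets exactly the cycles in $S$, then $\sigma^{m_S}$ fixes it pointwise and acts trivially on its copy. So subsets that meet fewer than $k$ cycles give only eigenangles in $\Sigma_{k-1}$. For $|S|=k$, the subsets meeting all the cycles in $S$ form $\prod_{i\in S}L_i/m_S$ orbits of length $m_S$. Each orbit gives every element of $\Lambda_{m_S}$ with multiplicity $\dim S^{\bar\lambda}$.
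\end{proof}

\begin{remark}
This connects the present results with the case of fixed level. Outside $\Sigma_{k-1}$, the multiplicities on $S^\lambda$ are $\dim S^{\bar\lambda}/k!$ times those on $\rho_{n,k}$. Fix $\bar\lambda$ and let $\alpha$ satisfy \eqref{dioph}. The main theorem of \cite{Tsou2}, applied at level $k-1$, shows that whp $\Sigma_{k-1}$ has no point within $T/n^k$ of $\alpha$; for $k=1$ this is clear. Applying the same theorem at level $k$, we see that the eigenangles on $S^\lambda$, counted with multiplicity and magnified by $n^k$, converge to $(\dim S^{\bar\lambda}/k!)\,\mathfrak E^*_{\infty,k}$. The case $\bar\lambda=(1^k)$ was noted in \cite{Tsou2}.
\end{remark}

\end{document}
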